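\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\C}{\mathsf C}
\newcommand{\Sw}{\mathsf S}
\newcommand{\inv}{^{-1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title{Linear reversible circuits on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the computation of invertible $n\times n$ matrices over $\F_2$ by CNOT gates between neighbouring wires of a line, with no auxiliary wires. We show that almost every matrix has a circuit of depth at most $3.449\,n$. For large $n$ we also show that every matrix has a circuit with at most $1.441\,n^2$ gates, and that $1.273\,n^2$ gates suffice for almost every matrix. The best published bounds are $5n$ for the depth and $2n^2$ for the number of gates. The proofs use an elimination procedure in which the same gates clear entries of a matrix and of its inverse.
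\end{abstract}
\maketitle

\section{Introduction}

Consider $n$ bits carried by a row of wires, and allow as an elementary operation the addition of a bit to one of its neighbours. These nearest neighbour CNOT gates generate $GL_n(\F_2)$. A word in them is called a circuit. Its \emph{size} is the number of gates, and its \emph{depth} is the number of time steps needed when gates on disjoint wires may act simultaneously. Such circuits are basic components of quantum computations on a linear array of qubits, and one would like to know how small and how shallow they can be made.

Kutin, Moulton and Smithline \cite{KMS} proved in 2007 that depth $5n$ always suffices, and that reversing the order of the wires needs depth $2n+1$. They left open the problem of closing this gap. Their construction has since been adapted to ladders and grids \cite{GM} and to Clifford circuits \cite{MY}, but for the line $5n$ is still the best published bound, see \cite[Section~5]{SC}. For the size, Wu et al.\ \cite{Wu} obtained the bound $2n^2$, on any connected graph. In the other direction, almost every matrix needs depth $(2-o(1))n$ and size $(1-o(1))n^2$, see Remark~\ref{r:lower}.

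In this paper we show that all but a vanishing fraction of the matrices in $GL_n(\F_2)$ have depth at most
$$
(\kappa+o(1))\,n,\qquad \kappa=\frac{5}{\log_2(1+\sqrt3)}=3.448\ldots
$$
(Theorem~\ref{t:depth}), and size at most $1.273\,n^2$ (Theorem~\ref{t:typical}). We also show that \emph{every} matrix has size at most
$$
(\gamma+o(1))\,n^2,\qquad \gamma=\frac1{\log_2\frac{1+\sqrt5}2}=1.440\ldots
$$
(Theorem~\ref{t:size}).

The algorithm of \cite{KMS} makes two passes through a sorting network, and in each pass a crossing of two wires fixes one bit. We let a crossing take three forms instead of two. A bit moving across $L$ wires then determines both a vector and a covector, and can be used to clear the two at once. Only an exponentially small fraction of all pairs arises in this way. However, if slightly more wires are carried along than necessary then there are exponentially many pairs which would serve, and a second moment estimate shows that one of them is available. The cost of elimination becomes a ratio of gates, or time, to entropy, as for Shannon's channel with letters of unequal duration \cite{Sh}. This accounts for the form of the constants.

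The basic circuits are defined in Section~\ref{s:stair}, and the second moment estimate is given in Section~\ref{s:random}. In Sections~\ref{s:sweeps} and~\ref{s:slope} we arrange these circuits into pieces which can be packed without idle time, and in Section~\ref{s:depth} we deduce the bound on the depth. Finally in Sections~\ref{s:typical} and~\ref{s:size} we treat the size.

\begin{rem}
Our bound on the depth concerns almost all matrices, and we prove nothing new about the depth in the worst case. We do not claim that any of the three constants is optimal. The proofs establish the existence of circuits, and we do not address the time needed to find them.
\end{rem}

\section{Notation and basic definitions}

Let $\F=\F_2$ and $GL_n=GL_n(\F)$. Logarithms are to base $2$. The coordinates of $\F^n$ are called \emph{wires}, and \emph{bond} $x$ is the pair of wires $x,x+1$. A \emph{gate} on a bond adds one of its two coordinates to the other. A \emph{circuit} is a sequence of gates. We use the same letter for a circuit and for the matrix it computes, so that in a product $cc'$ the circuit $c'$ comes first. Vectors are columns and covectors are rows.

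The following result will be used for blocks of negligible size.

\begin{thm}[\cite{KMS}]\label{t:KMS}
Every element of $GL_n$ has a circuit of depth at most $5n$, and hence of size at most $5n^2/2$.
\end{thm}

\begin{defn}[Schedules and sweeps]
A \emph{schedule} for a circuit assigns a real time to each gate so that, whenever two gates share a wire, the time of the later one exceeds that of the earlier one by at least $1$. Let $f$ be a real function on the wires and $\tau>0$. A circuit is an \emph{$(f,\tau)$-sweep} if it has a schedule in which all gates touching a wire $x$ have times in $[f(x),f(x)+\tau-1]$, for every $x$.
\end{defn}

If all times lie in an interval of length $T$, then rounding them down shows that the depth is at most $T+2$. A schedule may be translated, or multiplied by a constant $\ge1$. A sequence of $(f,\tau)$-sweeps may be scheduled by delaying the $i$-th one by $i\tau$.

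Let $\cP(w,r)$ be the set of projections (idempotent matrices) of rank $r$ on $\F^w$. The number of $r$-dimensional subspaces of $\F^w$ lies between $2^{r(w-r)}$ and $4\cdot2^{r(w-r)}$, and each has $2^{r(w-r)}$ complements. So $|\cP(w,r)|\ge 4^{r(w-r)}$. The \emph{density} of $\cQ\subseteq\cP(w,r)$ is $|\cQ|\,4^{-r(w-r)}$. A projection on an interval of wires is extended by zero to the other wires, and is said to be \emph{supported} on the interval. We write $Q\le P$ if $PQ=QP=Q$. Let $E_r$ and $E'_r$ be the coordinate projections onto the last $r$ and the first $r$ of the wires under consideration. A circuit $c$ \emph{standardizes} $P\in\cP(w,r)$ if $cPc\inv=E_r$.

We will make sequences of random choices, any of which may fail. We say that an outcome has a certain distribution \emph{up to error} $\eta$ if its law, with failure counted as an extra value, is within total variation distance $\eta$ of that distribution. The errors of successive steps add up.

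\begin{rem}\label{r:lower}
Let $B$ be the group of upper triangular matrices. A circuit with $k$ gates outside $B$ computes an element of a Bruhat cell $BwB$ with $\ell(w)\le k$. This cell contains a fraction at most $2^{\ell(w)-\binom n2}$ of $GL_n$. Hence all but a fraction $n!\,2^{-t}$ of the matrices need at least $\binom n2-t$ lower triangular gates, and likewise for upper triangular gates. So almost all matrices need size $n^2-O(n\log n)$, and therefore depth $2n-O(\log n)$.
\end{rem}

\section{Staircases}\label{s:stair}

We use the following three operations on a bond, which we call \emph{bricks}:
$$
\A:(y,z)\mapsto(z+y,\,y),\qquad \B:(y,z)\mapsto(z,\,y+z),\qquad \Sw:(y,z)\mapsto(z,\,y).
$$
The bricks $\A$ and $\B$ are products of two gates, and $\Sw$ is a product of three.

\begin{defn}[Staircases]
Let $\omega\in\{\A,\B,\Sw\}^L$. The \emph{staircase} $c_\omega$ is the circuit on $L+1$ wires which applies the brick $\omega_j$ to bond $j$, for $j=L,L-1,\dotsc,1$ in turn. Let $v_\omega\in\F^L$ be the indicator vector of the positions of $\B$, and $\varphi_\omega$ the indicator covector of the positions of $\A$.
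\end{defn}

For example, if $\omega=\A\Sw\B$ then $c_\omega$ sends $(y_1,y_2,y_3,z)$ to $(z+y_1,y_1,y_2,y_3+z)$. Following the travelling bit through the bricks one finds in general that
\begin{equation}\label{e:stair}
\begin{aligned}
c_\omega\binom{v_\omega}{1}&=\binom10, &\qquad (1,0)\,c_\omega&=(\varphi_\omega,1),\\
c_\omega\binom01&=\binom1{v_\omega}, & (0,1)\,c_\omega\inv&=(1,\varphi_\omega),
\end{aligned}
\end{equation}
where $0$ stands for $L$ zeroes. By the first line, $Q_\omega=\binom{v_\omega}1(\varphi_\omega,1)$ is a projection of rank one and $c_\omega Q_\omega c_\omega\inv=E'_1$.

\begin{defn}[Rich sets]
A set $\Omega\subseteq\{\A,\B,\Sw\}^L$ is \emph{$t$-rich} if $L\ge t+\sqrt t$, if $\log|\Omega|\ge 2t+\sqrt t$, and if each word in $\Omega$ contains at least $L-t$ letters $\A$ and at least $L-t$ letters $\B$.
\end{defn}

Note that at most $2^t$ words in a $t$-rich set have a given $v_\omega$, and at most $2^t$ have a given $\varphi_\omega$.

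\section{Random projections}\label{s:random}

The next lemma is a version for projections of the usual second moment proof of the leftover hash lemma \cite{ILL}. For a nonempty set $\cQ\subseteq\cP(N,r)$ and $a\ge0$ put
$$
\Delta_a(\cQ)=\E\,2^{a(j+j')}-1 .
$$
Here $Q,Q'$ are independent and uniform in $\cQ$, $j$ is the dimension of the intersection of their images, and $j'$ that of the intersection of their row spaces.

\begin{lem}\label{l:peel}
Let $a+r\le N$ and let $P$ be uniform in $\cP(N,N-a)$. Choose $Q$ uniformly among the elements of $\cQ$ with $Q\le P$. Then, up to error
$$
O\bigl((\Delta_a(\cQ)+2^{a+r-N})^{1/2}\bigr),
$$
the pair $(Q,P)$ is uniform among all pairs with $Q\in\cQ$ and $Q\le P$.
\end{lem}

\begin{proof}
We may take $1-P=C(DC)\inv D$, where $C\in\F^{N\times a}$ and $D\in\F^{a\times N}$ are uniform subject to $DC$ being invertible. Let $\iota(\rho)$ be the probability that the product of uniform $a\times\rho$ and $\rho\times a$ matrices is invertible. It is zero for $\rho<a$, and otherwise it is proportional to $\prod_{i=0}^{a-1}(1-2^{i-\rho})$.

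Let $U$ be a space of vectors and $U'$ a space of covectors. The probability that $1-P$ annihilates both is
\begin{equation}\label{e:prob}
2^{-a(\dim U+\dim U')}\,\iota(\rho)/\iota(N),
\end{equation}
where $\rho\le N$ is the rank of the pairing between the annihilators of $U$ and $U'$. Now $Q\le P$ means that $1-P$ annihilates the image and the row space of $Q$, and in this case $\rho=N-r$. Let $Z$ be the number of $Q\in\cQ$ with $Q\le P$. Applying \eqref{e:prob} to one and to two projections gives
$$
\E Z\ge|\cQ|\,2^{-2ar}(1-2^{a+r-N}),\qquad \E Z^2\le|\cQ|^2\,2^{-4ar}(1+\Delta_a(\cQ)).
$$
The uniform law on pairs is obtained by weighting $P$ by $Z/\E Z$ and then choosing $Q$ as in the statement. So the error is $\frac12\E|Z/\E Z-1|$, and the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

Under the uniform law on pairs, and conditionally on $Q$, the restriction of $P$ to $\ker Q$ is a uniform projection with kernel of dimension $a$. Therefore if we conjugate $Q$ to a coordinate projection, by a circuit depending only on $Q$, then what remains of $P$ on the other wires is again uniform, and is independent of $Q$. This allows the lemma to be iterated.

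\begin{lem}\label{l:Delta}
\begin{enumerate}
\item If $\Omega$ is $a$-rich and $\cQ=\{Q_\omega\mid\omega\in\Omega\}$, then $\Delta_a(\cQ)\le3\cdot2^{-\sqrt a}$.
\item If $\cQ$ is a set of density $\mu$ of rank $r$ projections on an interval of $w>a+2r$ wires, then $\Delta_a(\cQ)=O(2^{a+2r-w}/\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $r=1$ and that at most $d$ members of $\cQ$ share a given image or a given row space. Then
\begin{equation}\label{e:rankone}
\Delta_a(\cQ)\le(4^a+2\cdot2^ad)/|\cQ|.
\end{equation}
Taking $d=2^a$ gives (1). For (2), the number of $r$-dimensional subspaces of $\F^w$ meeting a given one in dimension $j$ is at most
$$
16\cdot2^{j(r-j)+(r-j)(w-r)}\le16\cdot2^{r(w-r)-j(w-2r)}.
$$
A projection is determined by its image and its row space. Hence $\Delta_a(\cQ)$ is at most $256\,\mu\inv\sum_{(j,j')\ne(0,0)}2^{-(j+j')(w-a-2r)}$.
\end{proof}

\section{Sweeps}\label{s:sweeps}

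Let $h=\log(1+\sqrt3)$, so that $\kappa=5/h$. We begin by moving a projection of small rank along a long line.

\begin{prop}\label{p:sweep}
Let $r$ be large.
\begin{enumerate}
\item For $w\ge r$, all but a fraction $O(w2^{-\sqrt r/2})$ of $\cP(w,r)$ is standardized by $(\frac52x,O(r))$-sweeps.
\item There are $\sigma=\frac52+O(1/r)$, with $\sigma\ge\frac52$, and $\tau=2\kappa r+O(\sqrt r)$ such that, for $r^4\le w\le r^7$, the elements of $\cP(w,r)$ standardized by $(\sigma x,\tau)$-sweeps have density at least $2^{-O(r^4)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $L=\lceil2r/h+\sqrt r\rceil$. By Theorem~\ref{t:KMS} we may assume that $w>L$. We use staircases numbered $k=0,\dotsc,w-L-1$, the $k$-th of which acts on the wires $k+1,\dotsc,k+L+1$. Denote its brick on bond $x$ by $(k,x)$.

We first describe the schedule. Put $(k,x)$ in \emph{layer} $2k-x$. Of two bricks sharing a wire, the later one lies in the higher layer. The layers $2i$ and $2i+1$ are given the five time steps $5i,\dotsc,5i+4$. The bricks of layer $2i$ start at time $5i$, and those of layer $2i+1$ end at time $5i+4$. This is a schedule provided that
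\begin{equation}\label{e:rule}
\text{if $x$ is even and $(k,x)$ is $\Sw$, then $(k,x-1)$ and $(k+1,x+1)$ are not $\Sw$.}
\end{equation}
The gates of layer $\ell$ have times in $[\frac52\ell-\frac12,\frac52\ell+2]$. Wire $x$ is touched only when $x-L-1\le k\le x-1$. So after a translation of time the circuit is a $(\frac52x,5L+O(1))$-sweep. Note that $5L=2\kappa r+O(\sqrt r)$.

Next we show that \eqref{e:rule} leaves a rich set of words for each staircase. Let $\lambda=1+\sqrt3$ and $\theta=2/\lambda^2$, so that $1-\theta=2/\lambda$. Put $K=\lfloor(L-1)/2\rfloor$ and $m=\lfloor K\theta/(1+\theta)\rfloor$. Among the bonds of the $k$-th staircase fix $K$ pairs $\{x-1,x\}$ with $x$ even. We place $\Sw$ on the odd bond of $m$ of these pairs and on the even bond of $m$ other pairs. The remaining $L-2m$ bonds are divided as equally as possible between $\A$ and $\B$. The preceding staircase forbids at most $m$ of the odd bonds. So, whatever that staircase was, the set $\Omega$ of available words satisfies
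$$
|\Omega|\ge\binom{K-m}m^2\binom{L-2m}{\lfloor L/2\rfloor-m}.
$$
Writing $H$ for the binary entropy function, we have $H(\theta)+1=(1+\theta)\log\lambda$. Hence
$$
\log|\Omega|\ge L\,\frac{H(\theta)+1}{1+\theta}-O(\log L)=hL-O(\log L)\ge2r+\sqrt r .
$$
Each of the letters $\A,\B$ occurs more than $0.39L$ times, while $0.27L<L-r<0.28L$. So $\Omega$ is $r$-rich.

(1) Let $\Pi$ be uniform in $\cP(w,r)$. Apply Lemma~\ref{l:peel} and Lemma~\ref{l:Delta}(1) to $P=1-\Pi$, whose kernel has dimension $r$, and to the rank one projections $Q_\omega$ with $\omega\in\Omega$. Up to error $O(2^{-\sqrt r/2})$ we obtain $\omega$ such that $c_\omega\Pi c_\omega\inv$ is supported on the wires $2,\dotsc,w$, is uniform there, and is independent of $\omega$. After $w-L$ such steps $\Pi$ has been conjugated to a projection supported on the last $L$ wires. We standardize that one by Theorem~\ref{t:KMS}, in additional time $O(r)$.

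(2) The last step of (1) takes too long, so we spread it out. After every $L$-th staircase insert a \emph{pause}, that is, delay all later staircases by $5$. The circuit is now a $(\sigma x,5L+O(1))$-sweep with $\sigma=\frac52+5/L$. In a pause following staircase $k$ there is room for one extra gate, on any bond $x$ of that staircase. Indeed, measured from $\frac52(2k-x)$ plus the earlier delays, the preceding gates on the wires $x,x+1$ have times at most $\frac92$, and the following ones have times at least $7$.

Put $w_0=w-4L^3$. By the proof of (1), for at least half of the $\Pi\in\cP(w_0,r)$ the first $w_0-L$ staircases can be chosen so as to conjugate $\Pi$ to a projection on the last $L$ of the first $w_0$ wires. Let $g\in GL_L$ standardize this projection. It is a product of at most $3L^2$ gates. Give the remaining $4L^3$ staircases the word $\A^L$. Each of them shifts the contents of $L$ wires by one place without changing them. So we can apply the gates of $g$ to these contents one at a time, during the pauses.

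Let $c$ be the resulting circuit on $w$ wires. Its second part has the form $(y,z)\mapsto(z+\Lambda y,gy)$, where $y\in\F^L$, $z\in\F^{w-w_0}$ and $\Lambda$ is linear. It follows that
$$
c\inv E_rc=\begin{pmatrix}\Pi&0\\ *&0\end{pmatrix}.
$$
Different $\Pi$ therefore give different elements of $\cP(w,r)$, and these have density at least $\frac12\,4^{-4rL^3}$.
\end{proof}

Projections of larger rank are treated by a succession of sweeps.

\begin{prop}\label{p:rectangle}
Let $\frac52\le\sigma\le10$ and $\tau\le10r$. Let $e$ be a large integer with $e\ge4r+2\log(1/\mu)$, where $0<\mu\le1$, and let $b\ge e$. Suppose that $|f(x)-\sigma x|\le e$ on the wires $1,\dotsc,a+b$, and that on every interval of $a+e$ of these wires the rank $r$ projections standardized by $(f,\tau)$-sweeps have density at least $\mu$.

Then all but a fraction $O((a+b)2^{-\sqrt e/3})$ of $\cP(a+b,b)$ is standardized by circuits with a schedule of the following kind. A gate touching wire $x$ has time
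$$
\sigma x+(\tau/r)\,p+O(e)\quad\text{for some $p\in[0,b]$ with $b-e\le x+p\le a+b$.}
$$
\end{prop}

\begin{proof}
Suppose that after $i$ sweeps, with $p=ir$, the projection has become $P\oplus I_p$ with $P$ uniform in $\cP(a+b-p,b-p)$. If $b-p\ge e$, apply Lemma~\ref{l:peel} and Lemma~\ref{l:Delta}(2) to the given set of projections on the wires $b-p-e<x\le a+b-p$. Up to error $O(2^{-e/4})$ this gives a sweep leading to the same situation with $p+r$ in place of $p$. We delay this sweep by $i\tau$.

The process ends with $e-r\le b-p<e$. The remaining projection is standardized by Proposition~\ref{p:sweep}(1). We multiply the times of this last sweep by $2\sigma/5$, which makes it a $(\sigma x,O(e))$-sweep, and delay it by $(\tau/r)p+e$.
\end{proof}

\section{Changing the slope}\label{s:slope}

The sweeps of Proposition~\ref{p:sweep}(2) occupy each wire for a time of about $2\kappa$ per unit of rank. To pack them in Section~\ref{s:depth} we need the slope of $f$ to be $\kappa$ rather than $\frac52$. We get this by alternating between the slopes
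$$
\sigma_1=\tfrac52\qquad\text{and}\qquad\sigma_2=2\kappa-\tfrac52,
$$
the second of which comes from a mirror image. In this section and the next, $n$ is large and
$$
r=\lceil n^{0.02}\rceil,\qquad R=r^6,\qquad\delta=R/\sqrt r .
$$
Let $J$ denote the matrix which reverses the order of the wires under consideration. If $c$ is a circuit then so is its mirror image $JcJ$.

\begin{defn}[Tiles]
A circuit on the wires $z-R<x\le z+R$ is a \emph{tile for $f$}, with centre $z$, if it has a schedule in which a gate touching wire $x$ has time
\begin{equation}\label{e:tile}
f(x)+2\kappa p+O(\delta)\quad\text{for some $p,q\in[0,R]$ with $x=z+q-p+O(\delta)$.}
\end{equation}
The implied constants are absolute, and are those supplied by the next lemma. A projection in $\cP(2R,R)$ is \emph{full} if both its image and its row space map isomorphically onto the first $R$ coordinates.
\end{defn}

\begin{lem}\label{l:tiles}
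\begin{enumerate}
\item If $f$ is affine of slope $\sigma_1$ or $\sigma_2$ on the $2R$ wires, then at least $4^{R^2}/512$ full projections are standardized by tiles for $f$.
\item If $\sigma_1\le f(x+1)-f(x)\le\sigma_2$ throughout, then at least one full projection is standardized by a tile for $f$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Proposition~\ref{p:rectangle} with $a=b=R$ and $e=r^5$ to the sweeps of Proposition~\ref{p:sweep}(2). This shows that almost all of $\cP(2R,R)$ is standardized by tiles for a function of slope $\sigma_1$. If $c$ standardizes $P$ then $JcJ$ standardizes $J(1-P)J$. Moreover
$$
\sigma_1(q-p)+2\kappa p=\sigma_2(p-q)+2\kappa q .
$$
So the mirror image of such a tile satisfies \eqref{e:tile} for slope $\sigma_2$, with $p$ and $q$ interchanged. Hence almost all projections are standardized by tiles for slope $\sigma_2$ as well.

It remains to see that at least $1/256$ of all projections are full. Write a uniform projection as $C(DC)\inv D$ with $C=\binom{C_1}{C_2}$ and $D=(D_1,D_2)$. It is full if $C_1$ and $D_1$ are invertible. A uniform square matrix is invertible with probability greater than $1/4$. So for unconditioned $C$ and $D$, the matrices $C_1,C_2,D_1,DC$ are all invertible with probability greater than $4^{-4}$.

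(2) Use $R$ consecutive staircases with word $\A^R$. They compute a map $(y,y')\mapsto(y'+\Lambda y,y)$, which standardizes the full projection $\left(\begin{smallmatrix}I&0\\ \Lambda&0\end{smallmatrix}\right)$. The bricks are indexed by $0\le p,q<R$, with brick $(p,q)$ on bond $z+q-p$, and their order is generated by the requirement that $(p,q)$ precede $(p+1,q)$ and $(p,q+1)$. Let brick $(p,q)$ start at time $f(z+q-p)+2\kappa p$. Each of its two successors then starts at least $\frac52$ later, and a brick has only two gates.
\end{proof}

\begin{prop}\label{p:long}
There are a function $f$ on the wires $1,\dotsc,n$ and numbers $\sigma=\kappa+O(r^{-1/2})$ and $\tau=2\kappa R+O(\delta)$, with $f(x)=\sigma x+O(\sqrt n)$, such that the following holds. On every interval of at least $2R$ wires, the rank $R$ projections standardized by $(f,\tau)$-sweeps have density at least $2^{-O(n/R)}$.
\end{prop}

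\begin{proof}
Let $f_0$ be the continuous function with $f_0(0)=0$ whose slope is alternately $\sigma_1$ and $\sigma_2$ on consecutive intervals of length $\lceil\sqrt n\rceil$. Then $f_0(x)=\kappa x+O(\sqrt n)$. Given an interval of $w\ge2R$ wires, put $k=\lfloor w/R\rfloor-1$. Cover its last $(k+1)R$ wires by $k$ intervals of length $2R$, with centres $z_1<\dots<z_k$ at distance $R$ apart. We consider circuits $c=c_k\cdots c_1$ in which $c_i$ is a tile for $f_0$ with centre $z_i$, standardizing a full projection $P_i$. We fix one such tile for each available pair $(i,P_i)$.

Suppose that a gate of $c_i$ with parameters $p,q$ shares a wire with a gate of $c_{i+1}$ with parameters $p',q'$. Then $p'-p=R+q'-q+O(\delta)\ge-O(\delta)$. So for a suitable absolute constant $C_0$, delaying $c_i$ by $C_0\delta z_i/R$ gives a schedule for $c$. It makes $c$ an $(f,2\kappa R+O(\delta))$-sweep, where $f(x)$ is $f_0(x)+C_0\delta x/R$ minus a constant of size $O(\delta)$.

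We claim that $Q=c\inv E_Rc$ determines $P_1,\dotsc,P_k$. The factors are recovered one at a time by truncation, as the factors along a reduced word are recovered from the intermediate flags in \cite{De} and \cite[Sections~4 and~5]{MR}. Discard the unused wires and write $Q=c_1\inv(0\oplus Q')c_1$, where $Q'$ is the projection standardized by $c_k\cdots c_2$. By induction $\im Q'$ maps onto its first $R$ coordinates. Hence the truncation of $\im Q$ to the first $2R$ coordinates is $c_1\inv(0\oplus\F^R)=\im P_1$. Since $P_1$ is full, $\im Q$ maps onto its first $R$ coordinates, which continues the induction. The same argument applies to row spaces. So $Q$ determines $P_1$, then $c_1$, then $Q'$, and the claim follows.

The function $f_0$ is affine on all but $O(\sqrt n)$ of the $k$ intervals. Since $w-R\le(k+1)R$, Lemma~\ref{l:tiles} shows that the projections $Q$ have density at least $512^{-k}\,4^{-O(R^2\sqrt n)}$. Finally $R^2\sqrt n=O(n/R)$.
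\end{proof}

\section{The depth of almost all matrices}\label{s:depth}

\begin{thm}\label{t:depth}
For large $n$, all but a fraction $2^{-n^{1/3}}$ of the elements of $GL_n$ have a circuit of depth at most $\kappa n+O(n^{0.99})$.
\end{thm}

We will cut the rectangle of $n$ wires and $\kappa n$ time steps along its two diagonals. The triangles at the beginning and at the end are used to separate the two halves of the line (Lemma~\ref{l:split}). The two triangles at the sides deal with the halves (Lemma~\ref{l:side}). Throughout we use the sweeps of Proposition~\ref{p:long}, and put $e=\lceil n^{0.9}\rceil$. Their density $\mu$ satisfies $e\ge4R+2\log(1/\mu)$, since $n/R\le n^{0.88}$. We write $s\lesssim t$ for $s\le t+O(n^{0.99})$, and put
$$
\Theta(x)=\kappa\min(x,n-x).
$$

\begin{lem}\label{l:split}
Let $m$ be the largest multiple of $R$ with $2m\le n-e$, and let $M$ be uniform in $GL_n$. Up to error $O(n2^{-e/4})$ we can write
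$$
M=c_{\rm out}\,(I_m\oplus M_2)\,(M_1\oplus I_m)\,c_{\rm in},
$$
with $M_1,M_2$ uniform in $GL_{n-m}$. Here $c_{\rm in}$ has a schedule in which the times $t$ on wire $x$ satisfy $0\lesssim t\lesssim\Theta(x)$, and $c_{\rm out}$ has one with $\kappa n-\Theta(x)\lesssim t\lesssim\kappa n$.
\end{lem}

\begin{proof}
We eliminate alternately on the two sides of $M$, in the order used for unitary matrices by Clements et al.\ \cite{Cl}. Let $\cO(p,p')$ be the set of $M\in GL_n$ for which $Z=M\inv E'_{p'}M$ satisfies $ZE_p=E_pZ=0$. This says that $Z$ is supported on the first $n-p$ wires. We have $\cO(0,0)=GL_n$, and $M\mapsto JM\inv J$ is a bijection from $\cO(p,p')$ to $\cO(p',p)$.

Let $M$ be uniform in $\cO(p,p')$, where $p+p'+e\le n$. Then $Z$ is uniform in $\cP(n-p,p')$, and $M$ is uniform among the matrices with the given $Z$. Apply Lemma~\ref{l:peel} and Lemma~\ref{l:Delta}(2) to $P=I_{n-p}-Z$, with $a=p'$, and to the projections standardized by sweeps on the wires
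\begin{equation}\label{e:window}
n-p-p'-e<x\le n-p.
\end{equation}
Up to error $O(2^{-e/4})$ we obtain a sweep $c$ such that $cZc\inv$ is a uniform projection on the first $n-p-R$ wires. Thus $Mc\inv$ is uniform in $\cO(p+R,p')$. Applying the same step to $JM\inv J$ increases $p'$ by $R$, and multiplies $M$ on the left by the mirror image of a sweep. We alternate the two steps until $p=p'=m$.

The circuit $c_{\rm in}$ consists of the sweeps of the first kind. We delay the one with parameter $p$ by $(\tau/R)p-\kappa n$. Its gates on wire $x$ then have times
$$
t=\kappa(x-n+2p)+O(n^{0.99}).
$$
Since $|p-p'|\le R$, the first inequality in \eqref{e:window} gives $0\lesssim t$. Since $p\le\min(n/2,n-x)$, we have $t\lesssim\Theta(x)$. The circuit $c_{\rm out}$ is the mirror image of a circuit of the same kind, run backwards.

It remains to factor a uniform element $M'$ of $\cO(m,m)$. Let $H_1=GL_{n-m}\oplus I_m$ and $H_2=I_m\oplus GL_{n-m}$. Clearly $H_2H_1\subseteq\cO(m,m)$. Conversely, choose $g\in H_1$ conjugating $(M')\inv E'_mM'$ to $E'_m$. Then $M'g\inv$ commutes with $E'_m$, and so lies in $H_2H_1$. Hence $\cO(m,m)=H_2H_1$. All fibres of the product map $H_2\times H_1\to H_2H_1$ have the same size, so $M'$ can be written as a product of uniform elements.
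\end{proof}

\begin{lem}\label{l:side}
For $N\le n$, all but a fraction $O(2^{-n^{0.4}})$ of $GL_N$ is computed by circuits with a schedule in which the times $t$ on wire $x$ satisfy $\kappa x\lesssim t\lesssim2\kappa N-\kappa x$.
\end{lem}

\begin{proof}
Put $b=\lceil n^{0.95}\rceil$ and let $M$ be uniform in $GL_N$. If $N\ge2b$ then $M\inv E_bM$ is a uniform projection, and we standardize it by a circuit $c$ from Proposition~\ref{p:rectangle}, using sweeps of rank $R$. Then $Mc\inv=M'\oplus D$, with $M'$ uniform in $GL_{N-b}$. We repeat this with $M'$ until fewer than $2b$ wires remain.

Number the stages $j=0,1,\dotsc$, and delay stage $j$ by $j((\tau/R)b+C_1e)$, where $C_1$ is a large constant. This gives a schedule. In it a gate of stage $j$ on wire $x$ has time
$$
\kappa x+2\kappa(jb+p)+O(n^{0.99})\quad\text{with}\quad0\le jb+p\le N-x,
$$
because $je=O(n^{0.95})$. These times satisfy the required bounds. What is left of $M$ is block diagonal, with blocks of size less than $2b$. By Theorem~\ref{t:KMS} each block can be computed in time $O(b)$ after the last gate touching its wires. The total error is $O(n^22^{-\sqrt e/3})$.
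\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:depth}]
Factor $M$ as in Lemma~\ref{l:split}. We have $n-m=n/2+O(e)$. Apply Lemma~\ref{l:side} to $M_1$, and its mirror image to $M_2$. In both circuits the times on wire $x$ satisfy
$$
\Theta(x)\lesssim t\lesssim\kappa n-\Theta(x).
$$
The wires common to these two circuits have $x=n/2+O(e)$, and there all their times are $\kappa n/2+O(n^{0.99})$. So on every wire the four factors occur in the correct order, up to overlaps of length $O(n^{0.99})$. Delaying them by increasing multiples of $n^{0.99}$ gives a schedule for the product, with all times in an interval of length $\kappa n+O(n^{0.99})$. The total error is $O(2^{-n^{0.4}})$.
\end{proof}

\section{The size of almost all matrices}\label{s:typical}

If only the number of gates matters, then we can use a larger family of rank one projections.

\begin{thm}\label{t:typical}
Almost all elements of $GL_n$ have a circuit of size at most $1.273\,n^2$.
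\end{thm}

\begin{proof}
Encode a vector $v$ and a covector $\varphi$ on $L$ wires by a word, writing $\A,\B,\Sw,\C$ for $(v_j,\varphi_j)=(0,1),(1,0),(0,0),(1,1)$ respectively. If the number of letters $\C$ is even then $Q=\binom v1(\varphi,1)$ is a projection. Conjugation by a single gate effects any one of the replacements
$$
\A\C\to\C\B,\qquad\B\C\to\C\A,\qquad\Sw\C\to\B\C,\qquad\C\C\to\B\A .
$$
The word is uniquely a concatenation of letters $\A,\B,\Sw$ and of blocks $\C u\C$, where $u$ contains no $\C$. Give $\A,\B,\Sw$ the costs $2,2,3$, and give $\C u\C$ the cost of $u$ plus its length plus $5$. We remove each block by moving its second $\C$ to the left, and then apply a staircase. This conjugates $Q$ to $E'_1$, using a number of gates equal to the total cost of the word.

The generating function of the words by cost is $1/(1-G(z))$, where
$$
G(z)=s+\frac{z^5}{1-zs},\qquad s=2z^2+z^3 .
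$$
We have $G(0.58)=1.00007\ldots>1$. The length of a word is at most its cost. So there are $k$ and $\ell$ such that the set $W$ of words of cost $k$ and length $\ell$ satisfies $\log|W|>k\log(1/0.58)>0.7858\,k$.

Let $\Omega$ be the set of concatenations in which each element of $W$ is used exactly $K$ times. Then $\log|\Omega|=K|W|\log|W|-O(\log K)$. For a uniform element $(v,\varphi)$ of $W$, the symmetry $\A\leftrightarrow\B$ shows that $v$ and $\varphi$ have equal entropy. Hence the conditional entropies $H(\varphi\mid v)$ and $H(v\mid\varphi)$ are at most $\frac12\log|W|$. The number of elements of $\Omega$ with a given vector is at most $2^{K|W|H(\varphi\mid v)}\le K^{O(1)}|\Omega|^{1/2}$, and similarly for covectors.

Now put $r=\lceil\log^4n\rceil$ and take the least $K$ with $\log|\Omega|\ge2r+\sqrt r$. The words in $\Omega$ have length $L=O(r)$, with $L\ge r+\sqrt r/2$, and for large $n$ their cost is at most $2\cdot1.2727\,r$. By \eqref{e:rankone} the corresponding projections have $\Delta_r\le r^{O(1)}2^{-\sqrt r/2}$. We iterate Lemma~\ref{l:peel} as in the proof of Proposition~\ref{p:sweep}(1). Up to error $O(N2^{-\sqrt r/5})$, a uniform element of $\cP(N,r)$ is then standardized with at most $2\cdot1.2727\,rN+O(r^2)$ gates. Applied to $M\inv E_rM$, this reduces a uniform $M\in GL_N$ to $M'\oplus I_r$ with $M'$ uniform, after $O(r^2)$ further gates. Summing over $N=n,n-r,\dotsc$ gives $1.2727\,n^2+O(nr)$ gates, with total error $o(1)$.
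\end{proof}

\section{The size of arbitrary matrices}\label{s:size}

The aim of this section is the following result, in which $\gamma=1/\log\frac{1+\sqrt5}2$.

\begin{thm}\label{t:size}
Every element of $GL_n$ has a circuit of size at most $(\gamma+o(1))n^2$.
\end{thm}

The wires met by a sweep no longer carry random data. We will instead keep the contents of the moving window random, using the second line of \eqref{e:stair}. The cost of a step is then governed by the following invariant.

\begin{defn}[Type and width]
A \emph{pair} on $w$ wires consists of a matrix $X$ with $w$ rows and a matrix $Y$ with $w$ columns. An element $g\in GL_w$ acts by $(X,Y)\mapsto(gX,Yg\inv)$. The pair is \emph{supported} on a set of wires if the other rows of $X$ and columns of $Y$ vanish. Its \emph{type} is the triple formed by the row space of $X$, the column space of $Y$ and the product $YX$. Its \emph{width} is $\rk X+\rk Y-\rk YX$. We write $(X_x,Y_x)$ for its truncation to the first $x$ wires.
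\end{defn}

\begin{lem}\label{l:witt}
\begin{enumerate}
\item Two pairs of the same type on $w$ wires lie in the same $GL_w$-orbit.
\item If $(X,Y)$ has width $t$, then the pairing between $(\im X)^\perp$ and $\ker Y$ has rank $w-t$. Consequently the orbit of $(X,Y)$ contains a pair supported on the last $t$ wires, and deleting columns of $X$ or rows of $Y$ does not increase the width.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The rule $X\xi\mapsto X'\xi$ is an isomorphism $\im X\to\im X'$ which intertwines $Y$ and $Y'$. Extend it by mapping a complement of $\im X\cap\ker Y$ in $\ker Y$ to a corresponding complement in $\ker Y'$. Then choose a basis for a complement of $\im YX$ in $\im Y$, and send preimages of it under $Y$ to preimages under $Y'$. This defines $g$ with $gX=X'$ and $Y'g=Y$.

(2) The radical of the pairing in $\ker Y$ is $\ker Y\cap\im X$, of dimension $\rk X-\rk YX$. This gives the rank. A dual system of $w-t$ vectors in $\ker Y$ and covectors in $(\im X)^\perp$ can be taken as the first $w-t$ members of a basis and of its dual basis. This gives the assertion about the support. Deleting columns or rows enlarges the two paired spaces.
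\end{proof}

\begin{lem}\label{l:step}
Let $\Omega\subseteq\{\A,\B,\Sw\}^L$ be $t$-rich. Let $\cT$ and $\cT'$ be the sets of pairs on $L$ wires of types $(U,V,T)$ and $(U,V,T+\beta\alpha)$, where $\alpha\in U$ and $\beta\in V$. Assume that both are nonempty and of width at most $t$. Take $(X,Y)$ uniform in $\cT$, and extend it to $L+1$ wires by appending the row $\alpha$ to $X$ and the column $\beta$ to $Y$. Then up to error $O(2^{-\sqrt t/2})$ we can choose $\omega\in\Omega$ such that $c_\omega$ takes the extended pair to a uniform element of $\cT'$, supported on the last $L$ wires.
\end{lem}

\begin{proof}
Say that $\omega$ \emph{solves} $(X,Y)$ if $\varphi_\omega X=\alpha$ and $Yv_\omega=\beta$. By the first line of \eqref{e:stair}, this holds precisely when $c_\omega$ takes the extended pair to a pair $(X',Y')$ on the last $L$ wires. In that case $(X',Y')\in\cT'$, and by the second line $\omega$ also solves $(X',Y')$. The argument can be reversed. So $c_\omega$ gives a bijection between the elements of $\cT$ solved by $\omega$ and the elements of $\cT'$ solved by $\omega$.

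Let $Z$ be the number of solutions in $\Omega$ of a uniform element of $\cT$, or of $\cT'$. It is enough to show in both cases that
\begin{equation}\label{e:var}
\E Z^2/(\E Z)^2=1+O(2^{-\sqrt t}).
\end{equation}
For then the uniform law on the solved triples $(\omega,X,Y)$ induces laws on both $\cT$ and $\cT'$ which are uniform up to error $O(2^{-\sqrt t/2})$, and we may choose $\omega$ uniformly among the solutions.

Write the uniform pair as $(gX_0,Y_0g\inv)$ with $g$ uniform in $GL_L$. Put $a=\dim U$ and $a'=\dim V$, which are at most $t$. Consider the affine spaces
$$
\Phi=\{\psi\mid\psi X_0=\alpha\},\qquad\Psi=\{u\mid Y_0u=\beta\},
$$
of codimensions $a$ and $a'$. By Lemma~\ref{l:witt}(2) the pairing of their directions has rank at least $L-t\ge\sqrt t$.

Take one or two words, having $i$ distinct covectors $\varphi_\omega$ and $j$ distinct vectors $v_\omega$. These are nonzero, and hence linearly independent over $\F$. By Lemma~\ref{l:witt}(1), the $\varphi_\omega g$ and $g\inv v_\omega$ are uniform among the independent tuples with the same $i\times j$ matrix of pairings. The words solve the pair if and only if this tuple lies in $\Phi^i\times\Psi^j$. On $\Phi^i\times\Psi^j$, a nontrivial linear combination of the pairings is a bi-affine function whose bilinear part has rank at least $\sqrt t$. So it has bias at most $2^{-\sqrt t}$. Also only a fraction $O(2^{-\sqrt t})$ of the tuples is dependent. Therefore the independent tuples with given pairings form a fraction $2^{-ij}(1+O(2^{-\sqrt t}))$ of $\Phi^i\times\Psi^j$. The same is true in the space of all tuples. So the probability that the words solve the pair is
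$$
2^{-ia-ja'}\bigl(1+O(2^{-\sqrt t})\bigr).
$$
At most $2^t$ words share a vector or a covector. Hence the left hand side of \eqref{e:var} is at most $(1+O(2^{-\sqrt t}))(1+3\cdot4^t/|\Omega|)$, as required.
\end{proof}

From now on fix an integer $g\ge10$, and put $\varepsilon=1/g$ and $r=\lceil\log^4n\rceil$. We take $n$ large in terms of $g$, and let $\varepsilon n\le m\le n$. Call a pair $(X,Y)$ on $m$ wires \emph{thin} if for every $x$ the width of $(X_x,Y_x)$ is at most
$$
t(x)=\lceil r(x/m+5\varepsilon)\rceil .
$$

\begin{lem}\label{l:thin}
Let $(X,Y)$ be thin with $YX=I_k$. Then a circuit with at most $(1+O(\varepsilon))\gamma rm$ gates takes $X$ to $\binom0{I_k}$ and $Y$ to $(0,I_k)$.
\end{lem}

\begin{proof}
Let $\zeta=(\sqrt5-1)/2$, so that $2\zeta^2+\zeta^3=1$ and $4\zeta^2+3\zeta^3=\sqrt5$. Consider the words of length $L$ with exactly $\lfloor\zeta^2L\rfloor$ letters $\A$ and equally many letters $\B$. Their staircases have $\sqrt5L+O(1)$ gates, and the logarithm of their number is $\sqrt5L/\gamma+O(\log L)$. Let $L(t)$ be the least length for which this logarithm is at least $2t+\sqrt t$. Then $L(t)/t\to2\gamma/\sqrt5=1.288\ldots$. So for large $t$ these words form a $t$-rich set, whose staircases have $(2\gamma+o(1))t$ gates. Note that $L(t(x))\le3r$.

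For $x=3r,\dotsc,m$ we construct a random circuit on the first $x$ wires which takes $(X_x,Y_x)$ to a pair supported on the last $L(t(x))$ of them, uniform among the pairs of its type there. For $x=3r$ this costs $O(r^2)$ gates, by Lemma~\ref{l:witt} and Theorem~\ref{t:KMS}. If none of $t(x)$, $\rk X_x$, $\rk Y_x$ changes from $x$ to $x+1$, then Lemma~\ref{l:step} applies and we add one staircase. There are only $O(r)$ other values of $x$. For these the pair is supported on $3r+1$ consecutive wires, and we restore the required form with $O(r^2)$ gates, as at the start. At the end another $O(r^2)$ gates bring the pair to the stated form, by Lemma~\ref{l:witt}(1).

The total error is $O(m2^{-\sqrt{5\varepsilon r}/2})$, which is less than $1$. So the circuit exists. Its size is at most $(2\gamma+o(1))\sum_xt(x)+O(r^3)$.
\end{proof}

\begin{lem}\label{l:choice}
For every $M\in GL_m$ there is a pair $(X,Y)$ with $YX=I_k$ and $(1-3\varepsilon)r\le k\le2r$ such that both $(X,Y)$ and $(MX,YM\inv)$ are thin.
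\end{lem}

\begin{proof}
Any two complete flags have a common adapted basis. So there are a basis $u_1,\dotsc,u_m$ and a permutation $\pi$ such that the first nonzero coordinate of $u_i$ is the $i$-th, and that of $Mu_i$ is the $\pi(i)$-th. Divide the wires into $g$ intervals of length at most $\varepsilon m+1$. Sort the $u_i$ into at most $g^2$ classes, according to the intervals containing $i$ and $\pi(i)$. In the same way choose and sort a basis of covectors $\psi_i$, using $\psi_i$ and $\psi_iM\inv$. Let $\rho=r/m$. For each class, say of size $s$, take $\lceil\rho s\rceil$ independent uniform elements of its span. The chosen vectors are the columns of a matrix $X$, and the chosen covectors are the rows of a matrix $Y$.

Fix $x$, and let $x_0$ be the number of wires in the intervals preceding the one which contains $x$. The classes belonging to later intervals than that of $x$ vanish on the first $x$ wires. Hence
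\begin{equation}\label{e:upper}
\rk X_x,\ \rk Y_x\le\rho x+\varepsilon r+g^2+1.
\end{equation}
For a lower bound on $\rk Y_xX_x$, consider its submatrix $T$ coming from the classes with indices $i\le x_0$. The truncations to $x$ wires of the $u_i$ with $i\le x_0$ are independent, and so are those of the $\psi_i$. For a set $A$ of these classes let $\|A\|$ be the sum of their sizes.

At most $2^{\rho\|A\|+g^2}$ coefficient vectors $\xi$ involve precisely the vector classes in $A$. For each of them $y=X_x\xi$ is uniform in a space of dimension $\|A\|$. Let $B$ be the set of those covector classes of $T$ whose truncated span does not annihilate $y$. The annihilator of the remaining ones has dimension $x-x_0+\|B\|$. So a given $B$ occurs with probability at most $\min(1,2^{x-x_0+\|B\|-\|A\|})$. If it occurs then $T\xi=0$ with probability at most $2^{-\rho\|B\|}$. Since $\rho\le1$ we get
$$
\E|\ker T|\le\sum_{A,B}2^{g^2+\rho(\|A\|-\|B\|)}\min(1,2^{x-x_0+\|B\|-\|A\|})\le2^{3g^2+\rho(x-x_0)}.
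$$
The matrix $T$ has at least $\rho x_0$ columns. By Markov's inequality, with probability at least $1-m^{-2}$,
\begin{equation}\label{e:lower}
\rk Y_xX_x\ge\rho x-2\varepsilon r-3g^2-2\log m-2.
\end{equation}
The same argument applies to $(MX,YM\inv)$. So we can choose $X$ and $Y$ such that \eqref{e:upper} and \eqref{e:lower} hold for both pairs and for all $x$. All the widths are then at most $\rho x+4\varepsilon r+o(r)$, so both pairs are thin.

Taking $x=m$ in \eqref{e:lower} shows that $k=\rk YX\ge(1-3\varepsilon)r$, and clearly $k\le r+g^2$. Keep $k$ columns of $X$ and $k$ rows of $Y$ for which the product is invertible, and replace $Y$ by $(YX)\inv Y$. By Lemma~\ref{l:witt}(2) both pairs remain thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:size}]
Let $M\in GL_m$ with $m\ge\varepsilon n$, and take $(X,Y)$ from Lemma~\ref{l:choice}. Let $c$ and $c'$ be the circuits given by Lemma~\ref{l:thin} for $(X,Y)$ and $(MX,YM\inv)$. Then $c'Mc\inv$ fixes the last $k$ basis vectors and the last $k$ coordinate functions. So it equals $M'\oplus I_k$ for some $M'\in GL_{m-k}$. The two circuits together have at most $(1+O(\varepsilon))2\gamma km$ gates.

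We start with $m=n$ and repeat this until $m<\varepsilon n$. The sum of the products $km$ is at most $n^2/2+O(nr)$. The remaining matrix needs $O(\varepsilon^2n^2)$ gates, by Theorem~\ref{t:KMS}. The total is $(\gamma+O(\varepsilon))n^2$ with an absolute implied constant, and $\varepsilon$ can be taken arbitrarily small.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Cl}
W.~R. Clements, P.~C. Humphreys, B.~J. Metcalf, W.~S. Kolthammer and I.~A. Walmsley,
\emph{Optimal design for universal multiport interferometers}, Optica \textbf{3} (2016), 1460--1465.

\bibitem{De}
V.~V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells}, Invent. Math. \textbf{79} (1985), 499--511.

\bibitem{GM}
T.~Goubault de Brugi\`ere and S.~Martiel, \emph{Shallower CNOT circuits on realistic quantum hardware}, arXiv:2303.07302.

\bibitem{ILL}
R.~Impagliazzo, L.~A. Levin and M.~Luby, \emph{Pseudo-random generation from one-way functions}, Proc. 21st ACM Symposium on Theory of Computing (1989), 12--24.

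\bibitem{KMS}
S.~A. Kutin, D.~P. Moulton and L.~M. Smithline, \emph{Computation at a distance}, arXiv:quant-ph/0701194.

\bibitem{MR}
R.~J. Marsh and K.~Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory \textbf{8} (2004), 212--242.

\bibitem{MY}
D.~Maslov and W.~Yang, \emph{CNOT circuits need little help to implement arbitrary Hadamard-free Clifford transformations they generate}, arXiv:2210.16195.

\bibitem{SC}
\emph{Shallow Cliffords and stabilizer states on the line}, preprint, arXiv:2612.39560.

\bibitem{Sh}
C.~E. Shannon, \emph{A mathematical theory of communication}, Bell System Tech. J. \textbf{27} (1948), 379--423 and 623--656.

\bibitem{Wu}
B.~Wu, X.~He, S.~Yang, L.~Shou, G.~Tian, J.~Zhang and X.~Sun, \emph{Optimization of CNOT circuits on limited-connectivity architecture}, Phys. Rev. Research \textbf{5} (2023), 013065.

\end{thebibliography}

\end{document}
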